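\documentclass[aps,10pt,prl,twocolumn,amssymb,amsmath,amsfonts]{revtex4-1}

\begin{document}

\newcommand{\moy}[1]{\langle{#1}\rangle}
\newcommand{\dU}{\delta U}
\newcommand{\dnu}{\delta\nu}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Nin}{N_{\rm in}}
\newcommand{\nin}{\nu_{\rm in}}

\title{Slow quenches of a trapped lattice Bose gas:
a speed limit for transport through a Mott barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study a Bose gas in an optical lattice and a harmonic trap of size
  $R$, whose interaction is raised during a time $\tau$. We prove that
  the mean current through a Mott plateau is bounded linearly by the
  heat in the cloud, whereas the $f$-sum rule bounds currents only by
  its square root. The plateau is only assumed to be incompressible in
  equilibrium. The bound thus holds everywhere inside a Mott lobe, for
  the Bose-Hubbard chain and, with an arbitrary onsite cutoff, in every
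  dimension. It has two consequences for ramps that require transport
  through the plateau. For typical ramps of small amplitude $\dU$, the
  heat stays comparable to that of the sudden quench up to
  $\tau\sim R/\dU$, far beyond the ballistic time. For any amplitude,
  the heat per atom, averaged over the final interaction, cannot decay
  faster than $R/\tau$ as long as $\tau\ll R^2$.
\end{abstract}

\maketitle

Most strongly correlated states of cold atoms are reached by changing a
coupling slowly, and their quality depends on how slow the change has to
be. In a trap, the answer depends on whether atoms must move. Number
fluctuations follow a lattice ramp almost at once~\cite{Bakr2010}, while
the density profile can lag far behind~\cite{Hung2010}. Bernier, Roux
and Kollath~\cite{Bernier2011} traced this to two regimes. In
simulations of a 64-site chain they found a frozen density for ramps
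shorter than one or two hopping times, and mass transport for longer
ones. They also saw that this transport is hampered by regions of unit
filling, which they called Mott barriers. Mean-field theory gives the
same picture in two dimensions~\cite{Natu2011}, later simulations
confirmed it~\cite{Bernier2012,Dolfi2015}, and Mott barriers have been
invoked to explain a recent experiment~\cite{Vatre2026}. How the onset
of transport scales with the trap was left open in
Ref.~\onlinecite{Bernier2012}.

Little is known analytically. In weakly interacting clouds, the heat
left by a linear ramp of duration $\tau$ decays as
$\tau^{-2}$~\cite{Haque2013}. The Josephson coupling through a Mott
layer was estimated to be exponentially small~\cite{Vishveshwara2008},
but this leaves out the excitations that a ramp creates in the gapless
parts of the cloud. Many-body adiabatic theorems rely on a
gap~\cite{Bachmann2018}, and their local versions~\cite{Henheik2024}
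apply only before such excitations can arrive. The rigorous speed limits
for mass transport~\cite{Faupin2022,Hamazaki2022,Vu2024} are ballistic.
They show that moving a finite fraction of the atoms across a cloud of
size $R$ takes a time of order $R$ at least, in an insulator and in a
superfluid alike.

Here we prove a stronger limit for transport through a Mott barrier. It
needs neither a small hopping nor any assumption on the spectrum or the
dynamics of the superfluid regions. The idea is to cut the lattice
inside the barrier. By causality, the current entering the barrier is
unaffected for a time of order $R$, so that atoms pile up in front of
the cut. Since the barrier is incompressible, each of them costs a
finite energy, which the heat has to supply.

We consider $N=\lfloor\nu R^d\rfloor$ bosons on the sites
$j\in\mathbb{Z}^d$ with $|j|\le\lambda R$, described by
\begin{equation*}
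\Ham(U)=-K+UB+\sum_j |j/R|^2\,n_j\,.
\end{equation*}
Here $K=\sum_{\langle jk\rangle}(b_j^\dag b_k+\text{h.c.})$ and
$B=\sum_j n_j(n_j-1)/2$. The units are $J=\hbar=1$, so the trap
curvature is $V=R^{-2}$. Each site holds at most $M$ bosons. The cutoff
$M$ is arbitrary, and for $d=1$ it may be infinite. The interaction
$U(t)$ is continuous, piecewise smooth and nondecreasing, and stays in a
fixed compact subset of $(0,\infty)$. The ground state is unique by the
Perron-Frobenius theorem. Its energy $E_0(U)$ is concave and of order
$R^d$, so $B_0(U)=E_0'(U)$ is nonincreasing and $O(R^d)$. The heat that
would remain if the ramp stopped at time $t$ is
\begin{equation*}
Q(t)=\moy{\Ham(U(t))}-E_0(U(t))\,.
\end{equation*}
Throughout, $R$ is large. The positive constants $c$ and $C$ may change
from line to line, and do not depend on $R$, the ramp or the state.

Let $\omega(\mu)$ be the zero-temperature grand potential per site of
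the homogeneous model at interaction $U$, and $n(\mu)=-\omega'(\mu)$ its
density. The local density profile is $n(\mu_U-|x|^2)$, where $x=j/R$
and $\mu_U$ is fixed by $\nu$. We take $\lambda$ so large that this
profile vanishes near the edge. We say that there is a \emph{Mott
barrier} on an interval $I$ of interactions if, for some filling $m$,
radii $0<x_1<x_2<\lambda$ and margin $\Delta>0$,
\begin{equation}
\label{eq:barrier}
n(\mu)=m\quad\text{for}\quad
-x_2^2-2\Delta<\mu-\mu_U<-x_1^2+2\Delta
\end{equation}
whenever $U\in I$. This is the case around any $U$ at which the profile
passes through the interior of a Mott lobe, however close to its tip.
Lobes are proved to exist at small hopping~\cite{Fernandez2006}, and
numerically the $m=1$ lobe of the chain extends down to
$U\approx3.3$~\cite{Kuhner2000}. We write $\Nin(t)$ for the mean number
of atoms with $|j|\le x_1R$, and
$\nin(U)=\int_{|x|<x_1}n(\mu_U-|x|^2)\,d^dx$ for its equilibrium value
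in units of $R^d$.

Our main result is the following. Given (\ref{eq:barrier}), there is
$\epsilon>0$ with this property. Take any initial state, and times
$t_1<t_2$ at which the interactions $U_1$, $U_2$ lie in $I$. Let
$t_0\le\epsilon R$, and let $h>0$ bound the increase of $U$ during any
time $t_0$ between $t_1$ and $t_2$. Then, with $\tilde Q=Q+CR^{d-1}$,
\begin{eqnarray}
\label{eq:main}
\frac{\Delta}{3}\,|\Nin(t_2)-\Nin(t_1)|&\le&
\frac{1}{t_0}\int_{t_1}^{t_2}\!\tilde Q\,dt+\tilde Q(t_1)\\
\nonumber
&&+\,h\,[B_0(U_1-h)-B_0(U_2)]\,.
\end{eqnarray}
The last term is $O(hN)$ for small $h$, and can be dropped at constant
$U$. In a cloud held at a heat per atom $q$, moving a fraction
$\phi\gg q+1/R$ of the atoms through the barrier therefore takes a time
of at least $c\,\phi R/(q+1/R)$. This exceeds the ballistic limit by the
factor $(q+1/R)^{-1}$. We first prove Eq.~(\ref{eq:main}) and then
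derive its consequences for the heat.

\emph{General bounds} -- We begin with two facts that do not involve a
barrier. The energy $E(t)=\moy{\Ham(U(t))}$ obeys
$\dot E=\dot U\moy{B}$. For any fixed $U'$ the variational principle
gives $E-(U-U')\moy{B}\ge E_0(U')$. Hence, as long as $U(t)>U'$,
\begin{equation}
\label{eq:mono}
\frac{d}{dt}\,\frac{E(t)-E_0(U')}{U(t)-U'}\le0\,.
\end{equation}
A monotonicity of this kind is known in quantum
annealing~\cite{Callison2021}. For a ramp from the ground state at $U_i$
to $U_f=U_i+\dU$, we let $U'$ increase to $U_i$ and find that the sudden
quench produces the largest heat,
\begin{equation}
\label{eq:sudden}
Q(t)\le Q^0=\dU B_0(U_i)+E_0(U_i)-E_0(U_f)\,.
\end{equation}
For an arbitrary state, suppose that $U$ grows from $U_s$ at time $s$ to
$U_t\le U_s+h$ at time $t$. Equation~(\ref{eq:mono}) with $U'=U_s-h$
gives $E(t)\le E(s)+(U_t-U_s)[E(s)-E_0(U')]/h$. By concavity of $E_0$,
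\begin{equation}
\label{eq:growth}
Q(t)\le2Q(s)+(U_t-U_s)\,[B_0(U_s-h)-B_0(U_t)]\,.
\end{equation}
This derivation uses only that the Hamiltonian is affine in $U$ and
bounded below by $E_0(U)$.

The second fact is Bloch's twist argument~\cite{Bohm1949}. Let
$X=\sum_jf(j/R)\,n_j$ with $|\nabla f|\le1$. The unitary $e^{i\theta X}$
changes the energy by $\theta\,d\moy{X}/dt$, up to a remainder of at
most $dN\theta^2/R^2$. It cannot lower the energy by more than $Q$, so
\begin{equation}
\label{eq:fsum}
\Big|\frac{d\moy{X}}{dt}\Big|\le\frac{2}{R}\sqrt{dNQ}\,.
\end{equation}
When $Q^0\sim N\dU^2$, a shift of $\moy{X}$ by $N\dU$ thus needs
$\tau\gtrsim R=V^{-1/2}$. The square root is the behavior of a sound
wave. Equation~(\ref{eq:main}) replaces it by a linear law.

\emph{Homogeneous system} -- For a finite set of sites $\Lambda$ and
bounded chemical potentials $u_j$, let $\Omega_\Lambda[u]$ be the lowest
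eigenvalue of $-K+UB-\sum_ju_jn_j$ on the Fock space of $\Lambda$. It is
concave in $u$.

In the corresponding ground state all $\moy{n_j}$ are bounded by a
constant. This needs a proof only for $M=\infty$. The ground-state
condition $\moy{b_j^\dag[\Ham,b_j]}\ge0$, applied to this
grand-canonical Hamiltonian, reads
\begin{equation*}
U\moy{n_j(n_j-1)}\le u_j\moy{n_j}+\sum_{k\sim j}\moy{b_j^\dag b_k}\,.
\end{equation*}
At the site of largest density it gives $U(\moy{n_j}-1)\le u_j+2d$,
unless that density is zero. It follows that changing one $u_j$ changes
$\Omega_\Lambda$ by at most $C$ times as much. It also follows that, if
$\Lambda$ is split into two parts by removing $k$ bonds,
\begin{equation}
\label{eq:cut}
0\le\Omega_{\Lambda_1}+\Omega_{\Lambda_2}-\Omega_\Lambda\le Ck\,.
\end{equation}
For the left inequality, the trial state is a product of ground states
with definite particle numbers. For the right one, it is the ground
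state of $\Lambda$. Equation~(\ref{eq:cut}) implies that $\omega$ exists
and is independent of boundary conditions.

Now take a constant potential $\mu$ and a translation-invariant ground
state of a very large torus $T\supset\Lambda$. Its restrictions to
$\Lambda$ and $T\setminus\Lambda$ are trial states. Their energies are
the energy per site of $T$ times the number of sites, up to
$C|\partial\Lambda|$, where $|\partial\Lambda|$ counts the bonds leaving
$\Lambda$. The first bounds $\Omega_\Lambda$ from above. The second
bounds it from below, because
$\Omega_\Lambda\ge\Omega_T-\Omega_{T\setminus\Lambda}$. Thus
\begin{equation}
\label{eq:hom}
\Omega_\Lambda[\mu]=|\Lambda|\,\omega(\mu)+O(|\partial\Lambda|)\,.
\end{equation}

In a Mott lobe this accuracy survives in an inhomogeneous potential.
Suppose that $\omega$ is affine with slope $-m$ on $[\mu_-,\mu_+]$. Let
$W$ be a spherical shell of radius $O(R)$, divided into two subshells on
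each of which $u_j\in[\mu_-,\mu_+]$ is a monotone function of $|j|$. We
claim that
\begin{equation}
\label{eq:plateau}
\Omega_W[u]=\sum_{j\in W}\omega(u_j)+O(R^{d-1})\,.
\end{equation}
For the upper bound, we restrict the torus ground state at some
$\mu\in(\mu_-,\mu_+)$ to $W$. Its density tends to $m$, and
$\omega(\mu)-m(u_j-\mu)=\omega(u_j)$. For the lower bound, let
$u^\theta_j=\mu_+$ if $u_j>\theta$ and $u^\theta_j=\mu_-$ otherwise.
Then $u$ is the average of $u^\theta$ over $\theta\in[\mu_-,\mu_+]$, and
by concavity $\Omega_W[u]$ is at least the average of
$\Omega_W[u^\theta]$. Each $u^\theta$ is constant on at most four
shells, so Eqs.~(\ref{eq:cut}) and (\ref{eq:hom}) give
$\Omega_W[u^\theta]\ge\sum_j\omega(u_j^\theta)-CR^{d-1}$. Since $\omega$
is affine, averaging over $\theta$ proves the claim.

\emph{Trapped system} -- To use these estimates at fixed $N$, we show
that the ground-state energy is convex in $N$. The argument follows the
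treatment of exclusion processes in Ref.~\onlinecite{Borcea2009}, with
Lorentzian polynomials in place of stable ones. These form a class of
homogeneous polynomials with nonnegative coefficients, and we need three
of their properties~\cite{Branden2020}. (a) The class contains the
nonnegative linear forms and is closed under limits, products and
nonnegative linear substitutions. (b) The polynomial
$\sum_n\binom{p}{n}c_nz^nw^{p-n}$ belongs to it if and only if the
sequence $c_n\ge0$ is log-concave without internal zeros. (c) A
homogeneous linear map $S$ on polynomials of degree at most $p$ in each
variable $z_i$ preserves the class if its symbol $S[\prod_i(z_i+y_i)^p]$
is Lorentzian.

We represent states by polynomials, with $b_j^\dag=z_j$ and
$b_j=\partial/\partial z_j$, and start from $(w+\sum_jz_j)^p$. We
project on $n_j\le M$ and apply $e^{-\beta\Ham}$ through the Trotter
formula, projecting again after each step. A hopping step is a
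nonnegative linear substitution. An onsite step multiplies the
coefficient of $z_j^n$ by $c_n=e^{-an(n-1)-a'n}$ with $a\ge0$ if
$n\le M$, and by $c_n=0$ otherwise. Its symbol is Lorentzian by (a) and
(b), so it preserves the class by (c). Finally we set all $z_j=z$ and
obtain a Lorentzian polynomial $\sum_N\binom{p}{N}Z_Nz^Nw^{p-N}$. By
(b), $Z_N^2\ge Z_{N-1}Z_{N+1}$. Each $Z_N$ is a matrix element of
$e^{-\beta\Ham}$ between positive vectors, so $-\beta^{-1}\ln Z_N$ tends
to the $N$-particle ground-state energy as $\beta\to\infty$. Since $p$
is arbitrary, convexity follows.

Write $\Omega$ for the grand potential of the whole lattice, and
$u^\mu_j=\mu-|j/R|^2$. Convexity means that
\begin{equation}
\label{eq:legendre}
E_0=\max_\mu\big(\Omega[u^\mu]+\mu N\big)\,.
\end{equation}
We denote a maximizer by $\mu_R$. Let $u_j=u(j/R)$, where $u$ is smooth
except for a jump on a sphere. Cutting the lattice into cubes of side
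$\sqrt R$, and making $u$ constant in each, we get from
Eqs.~(\ref{eq:cut}) and (\ref{eq:hom})
\begin{equation}
\label{eq:lda}
\Omega[u]=R^d\!\int_{|x|<\lambda}\!\omega(u(x))\,d^dx+O(R^{d-1/2})\,.
\end{equation}
After division by $R^d$, the concave function in Eq.~(\ref{eq:legendre})
therefore tends to $\int\omega(\mu-|x|^2)\,d^dx+\mu\nu$. The maximizer
$\mu_U$ of the limit is unique, because two maximizers would force the
profile to be constant, while it vanishes at the edge. As $\omega$ is
jointly concave and continuous in $(\mu,U)$, the functions $\mu_U$ and
$\nin(U)$ are continuous, and $\mu_R\to\mu_U$ uniformly in $U$.

We can now give two static inequalities, valid for every $N$-particle
state with heat $Q$ at $U\in I$. The first says that a wrong population
inside the barrier costs energy:
\begin{equation}
\label{eq:stab}
Q\ge cR^d\,\big[\Nin/R^d-\nin(U)\big]^2-CR^{d-1/2}\,.
\end{equation}
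To prove it, we raise $u^{\mu_U}$ by $s\in[-1,1]$ in the region
$|x|>x_1$. In the variable $y=|x|^2$ the volume element of this region
has a bounded density, and $n$ is monotone and bounded. The integral of
$n(\mu_U+s-|x|^2)$ over the region is therefore $\nu-\nin+O(s)$. Using
our state as a trial state, we find from Eqs.~(\ref{eq:legendre}) and
(\ref{eq:lda})
\begin{equation*}
Q-s(N-\Nin)\ge-R^d\,[s(\nu-\nin)+Cs^2]-CR^{d-1/2}.
\end{equation*}
The choice $s=(\nin-\Nin/R^d)/2C$, with $C\ge\nu$, gives
Eq.~(\ref{eq:stab}).

The second says that extra atoms or holes within the barrier have a
\emph{linear} cost. Let $A$ be the shell $x_1R<|j|\le r$ with
$r\le x_2R$, and $N_A$ its mean population. Then
\begin{equation}
\label{eq:rigid}
\Delta\,\big|N_A-m|A|\big|\le Q+CR^{d-1}\,.
\end{equation}
Indeed, put $u=u^{\mu_R}$, and let $u^\pm$ be $u$ shifted by $\pm\Delta$
on $A$. For large $R$ we have $|\mu_R-\mu_U|<\Delta$. By
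Eq.~(\ref{eq:barrier}), all three potentials then lie in the lobe on the
shell $W$ defined by $x_1R<|j|\le x_2R$. We detach $W$ using
Eq.~(\ref{eq:cut}) and apply Eq.~(\ref{eq:plateau}). The contribution of
the rest of the lattice cancels, which leaves
\begin{equation*}
\Omega[u^\pm]-\Omega[u]=\mp\Delta\,m|A|+O(R^{d-1})\,.
\end{equation*}
By Eq.~(\ref{eq:legendre}) and the variational principle,
$\Omega[u^\pm]\le\Omega[u]+Q\mp\Delta N_A$. The two signs give
Eq.~(\ref{eq:rigid}).

\emph{Transport through the barrier} -- We need a light cone. Let $O$
and $O'$ be hopping terms $b_j^\dag b_k$ at a distance $\ell\ge cR$, and
let $G=[O(t),O']$, where $O$ has been evolved for a time $t$ along any
part of the ramp. For finite $M$, the Lieb-Robinson bound for
time-dependent Hamiltonians~\cite{LiebRobinson} gives
$\|G\|\le Ce^{vt-\ell}$ for some constant $v$. For $M=\infty$ we use the
theorem of Yin and Lucas~\cite{Yin2022}. It states that, for bounded
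nearest-neighbor hopping and arbitrary time-dependent onsite polynomials
in $n_j$,
\begin{equation*}
{\rm tr}(\rho\,G^\dag G)\le C\,(vt/\ell)^{c\ell}\quad\text{if }vt<\ell\,,
\end{equation*}
where $\rho=\prod_j2^{-n_j-1}$. As they observed, in one dimension this
controls every state. On a chain of $L$ sites, the left side is at least
$2^{-N-L}\|G\|^2$, with the norm taken in the $N$-particle sector, and
$N+L\le CR$. In both cases there is thus an $\epsilon>0$ such that
\begin{equation}
\label{eq:lr}
\|G\|\le Ce^{-cR}\quad\text{for }t\le\epsilon R\,.
\end{equation}

Consider now a time block $[s,t]\subset[t_1,t_2]$ of length at most
$t_0$. Let $K_r$ be the part of $K$ that connects $|j|\le r$ to $|j|>r$.
Its expectation is bounded by $2d$ times the population within unit
distance of that sphere. Among the integers $r$ between $(x_1+x_2)R/2$
and $x_2R$, there is therefore one with $|\moy{K_r}|\le CR^{d-1}$ at
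time $s$. From time $s$ on, we compare the true evolution with the one
generated by $\Ham^r=\Ham+K_r$, in which these bonds are absent. We mark
the quantities of this cut system by a superscript $r$, and set
$Q^r=\moy{\Ham^r}-E_0$. Our choice of $r$ ensures
$Q^r(s)\le Q(s)+CR^{d-1}$.

If $P$ is the parity of the number of atoms in $|j|\le r$, then
$\Ham^r=(\Ham+P\Ham P)/2$. The energy of a state $\sigma$ under $\Ham^r$
is thus the energy under $\Ham$ of $(\sigma+P\sigma P)/2$, which has the
same density profile. Consequently $\Ham^r\ge E_0$, and
Eqs.~(\ref{eq:growth}) and (\ref{eq:rigid}) hold for the cut system with
$Q^r$ in place of $Q$.

The current $\mathcal{J}$ through the sphere $|j|=x_1R$ is the same
operator in both systems. By Duhamel's formula, its two expectations
differ by at most $t_0\sup\|[\mathcal{J}(t'),K_r]\|$, where
$\mathcal{J}$ is evolved with $\Ham$ for a time $t'\le t_0$. The
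commutator is a sum of polynomially many terms obeying
Eq.~(\ref{eq:lr}). Integrating the current, we get
$|\Nin(t)-\Nin^r(t)|\le1$ for large $R$.

The cut system conserves $\Nin+N_A$, so
\begin{equation*}
\Nin^r(t)-\Nin(s)=N_A(s)-N_A^r(t)\,.
\end{equation*}
By Eq.~(\ref{eq:rigid}), the right side has modulus at most
$[Q(s)+Q^r(t)+CR^{d-1}]/\Delta$. We bound $Q^r(t)$ by
Eq.~(\ref{eq:growth}) and arrive at an inequality for the true evolution
alone,
\begin{eqnarray}
\label{eq:block}
\Delta\,|\Nin(t)-\Nin(s)|&\le&3\tilde Q(s)\\
\nonumber
&&\hspace{-1.2cm}+\,(U_t-U_s)\,[B_0(U_s-h)-B_0(U_t)]\,.
\end{eqnarray}

We divide $[t_1,t_2]$ into blocks at the times $t_1+s_0+kt_0$,
$k=0,1,\dots$, sum Eq.~(\ref{eq:block}), and average over
$s_0\in[0,t_0]$. The first terms give
$3\tilde Q(t_1)+(3/t_0)\int\tilde Q\,dt$. In the second terms we write
the bracket as the integral of $-B_0'(U)\ge0$ over $[U_s-h,U_t]$. The
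blocks that contribute at a given $U$ all lie within $[U-h,U+2h]$, so
their weights $U_t-U_s$ add up to at most $3h$. The sum is then at most
$3h[B_0(U_1-h)-B_0(U_2)]$, which proves Eq.~(\ref{eq:main}).

\emph{Heat and ramp time} -- From now on we suppose that $\nin$ is not
constant on $I$, since otherwise no atoms have to cross the barrier. For
example, a chain with two plateaus and no hopping has $R(\nu/2-2U/\nu)$
doubly occupied sites, and by continuity $\nin$ still varies at small
hopping.

Let the ramp cross $I$ at constant velocity in a time $\tau$. Its
earlier history is arbitrary, so it may have started in the superfluid
phase. Let $\bar Q$ be the heat averaged over the point $U\in I$ at
which the ramp is stopped. We claim that
\begin{equation}
\label{eq:heat}
\bar Q\ge cN\min(1,R/\tau)\quad\text{for all }\tau\le cR^2\,.
\end{equation}
The window $I$ is fixed but may be as narrow as one likes.

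To prove this, we choose two subintervals of $I$ such that the values of
$\nin$ on one differ from those on the other by at least $2a>0$. Suppose
that $\bar Q\le\gamma R^d\min(1,R/\tau)$, with $\gamma$ small,
$R\ge1/\gamma$ and $\tau\le\gamma R^2$. Each subinterval then contains a
point at which $Q\le C\gamma R^d$. We call the corresponding times $t_1$
and $t_2$. By Eq.~(\ref{eq:stab}), $|\Nin(t_2)-\Nin(t_1)|\ge aR^d$. We
apply Eq.~(\ref{eq:main}) with $t_0=\min(\epsilon R,\sqrt\gamma\,\tau)$
and $h=\sqrt\gamma\,|I|$. Since
$\tau/t_0\le\tau/(\epsilon R)+\gamma^{-1/2}$, every term on its right
side is at most $C\sqrt\gamma\,R^d$. This is a contradiction for small
enough $\gamma$, and Eq.~(\ref{eq:heat}) follows.

A barrier thus excludes any decay of $\bar Q/N$ as $(R/\tau)^\eta$ with
$\eta>1$ in the range $R\ll\tau\ll R^2$. This includes the exponent $2$
of weakly interacting clouds~\cite{Haque2013}, which Eq.~(\ref{eq:fsum})
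alone would allow.

For small amplitudes no averaging is needed. Consider a ramp of any
nondecreasing shape and of duration $\tau$, from the ground state at
$U_i\in I$ to $U_f=U_i+\dU\in I$. We set $\dnu=|\nin(U_f)-\nin(U_i)|$
and $\Gamma=\dU\,[B_0(U_i-\dU)-B_0(U_f)]$. Concavity gives
$\Gamma\ge Q^0$. We fix a large constant $\kappa$ and call the ramp
\emph{regular} if
\begin{equation}
\label{eq:regular}
\dnu\ge\dU/\kappa\quad\text{and}\quad\Gamma\le\kappa\,\dU\,\dnu\,R^d\,.
\end{equation}
This is the usual situation $\dnu\sim\dU$, $\Gamma\sim N\dU^2$. It is
also typical without any assumption of smoothness. If $I$ is divided
into small ramps of equal amplitude $\dU$, their values of $\dnu$ add up
to at least $2a$, and their values of $\Gamma$ to at most $C\dU R^d$.
The ramps that violate Eq.~(\ref{eq:regular}) therefore contribute at
most $C/\kappa$ to the sum of the $\dnu$, an arbitrarily small share.

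For a regular ramp with $CR^{-1/4}\le\dU\le c$, where the constants now
depend on $\kappa$, we have
\begin{eqnarray}
\label{eq:frozen}
&&\frac{|\Nin(\tau)-\Nin(0)|}{R^d\,\dnu}\le
C\,\dU\Big(1+\frac{\tau}{R}\Big)\,,\\
\label{eq:flat}
&&c\,Q^0\le Q(\tau)\le Q^0\quad\text{for all }\tau\le cR/\dU\,.
\end{eqnarray}
The left side of Eq.~(\ref{eq:frozen}) is the fraction of the required
transfer that has taken place. To bound it, we use Eq.~(\ref{eq:main})
with $t_0=\epsilon R$ and $h=\dU$. By Eq.~(\ref{eq:sudden}) its right
side is at most $C(1+\tau/R)(\Gamma+R^{d-1})$. Both $\Gamma$ and
$R^{d-1}\le\dU^2R^d$ are at most $\kappa\,\dU\,\dnu\,R^d$, which gives
Eq.~(\ref{eq:frozen}). For $\tau\le cR/\dU$ the fraction is below $1/4$.
Next, Eq.~(\ref{eq:stab}) with $Q=0$ gives
$|\Nin(0)/R^d-\nin(U_i)|\le CR^{-1/4}$, which is below $\dnu/4$ by the
lower bound on $\dU$. Hence $|\Nin(\tau)/R^d-\nin(U_f)|\ge\dnu/2$. Using
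Eq.~(\ref{eq:stab}) and the lower bound on $\dU$ once more, we obtain
$Q(\tau)\ge cR^d\dnu^2\ge c\,\Gamma/\kappa^2$, which proves
Eq.~(\ref{eq:flat}). The heat therefore keeps the order of magnitude of
its sudden-quench value for a time longer than the ballistic one by the
factor $1/\dU$. For $\dU\sim R^{-1/4}$ this time is of order $R^{5/4}$.
No monotone shaping of the ramp can shorten it.

To conclude, incompressibility and causality alone force the current
through a Mott barrier to be at most linear in the heat. This turns the
slowdown seen numerically in Ref.~\onlinecite{Bernier2011} into a bound
with an explicit dependence on the size of the cloud, valid throughout
the Mott phase. It covers the truncated chain simulated there as well as
the two-dimensional geometry of Ref.~\onlinecite{Hung2010}. The result
has limits. It bounds times and heat from below only, and the constants
are not meant to be accurate for small clouds. At large amplitude it
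constrains the heat averaged over the final interaction, rather than its
value at each point. The energy cost of the cut makes it uninformative
beyond $\tau\sim R^2$. For arbitrary states we expect the linear law to
be optimal, since one gapped particle carries unit charge across the
barrier in a time of order $R$. A ramp from the ground state may well be
slower still, as the tunneling estimate of
Ref.~\onlinecite{Vishveshwara2008} suggests. We have proved neither of
these two expectations.

\end{document}
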